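# Curves of best approximation: del Pezzo surfaces, and counterexamples to McKinnon's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKinnon and Roth proved a Liouville inequality for projective varieties and used it to verify McKinnon's conjecture on split cubic surfaces. We show that their inequality is optimal at every rational point of every del Pezzo surface of degree at least 4, split or not. We determine the approximation constant of every nef divisor and prove the conjecture for these surfaces, and in many new cases for cubic surfaces. We then show that the conjecture is false in general. Over every number field and at every place, it fails at a smooth point of a normal cubic surface, and for the anticanonical divisor of a smooth Fano threefold.

## 1. Introduction

Fix a number field $k$ and a place $v$. Absolute values are normalized so that the product formula holds, and heights $H_L$ are multiplicative and relative to $k$. Varieties and divisors are defined over $k$ unless called geometric. Curves are integral, and a curve is *$k$-rational* if its normalization is $\mathbb P^1_k$.

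Let $X$ be projective and $x\in X(k)$. Near $x$, the $v$-adic distance $\operatorname{dist}(x,y)$ is comparable to $\max_i|u_i(y)|_v$, where the $u_i$ generate the maximal ideal of $x$. The approximation constant of a sequence of distinct rational points $y_i\to x$ is
$$\inf\{\gamma:\ \operatorname{dist}(x,y_i)^\gamma H_L(y_i)\text{ is bounded}\}.$$
Its infimum over all sequences is $\alpha_x(L)$. Its infimum over Zariski dense sequences is $\alpha_x^{\rm ess}(L)$, and its infimum over sequences on a curve $C\ni x$ is $\alpha_{x,C}(L)$.

**Conjecture** (McKinnon [M1, Conjecture 2.7]). *If $L$ is ample and $x$ lies on a $k$-rational curve, then $\alpha_{x,C}(L)=\alpha_x(L)$ for some curve $C$.*

Such a $C$ is a *curve of best approximation*. In [M2, LMS, MMS] the conjecture, also called the Coba conjecture, is stated for smooth $X$ with $\alpha_x(L)<\infty$. Theorem 3 below refutes both versions.

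### Previous results

Suppose $x$ is a smooth point. Let $\pi:Y\to X$ be its blow-up, with exceptional divisor $E$, and put
$$\mu_x(L)=\sup\{\gamma:\ \pi^*L-\gamma E\text{ is pseudoeffective}\}.$$
For ample $L$, the Liouville theorem of McKinnon and Roth [MR2, Theorem 3.3] gives $\alpha_x^{\rm ess}(L)\ge\mu_x(L)$. The main known cases of the conjecture are the following. Here *split* means that Galois acts trivially on the geometric Picard group.

* McKinnon and Roth [MR2] computed $\alpha_x(L)$ for all nef $L$ on split cubic surfaces, for $x$ off the lines. They also treated non-split quadrics.
* McKinnon [M1] and Castañeda [C] treated split rational surfaces of Picard rank at most 5, among others.
* McKinnon [M2] treated the hyperplane class on smooth cubic hypersurfaces containing a $k$-line.
* Huang [H] treated a class of split toric varieties. Manon, McKinnon and Satriano [MMS] treated certain wonderful varieties.
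* Lehmann, McKinnon and Satriano [LMS] treated all split smooth surfaces, assuming a consequence of Vojta's conjecture. For del Pezzo surfaces of degree at least 3, their assumption follows from the Liouville theorem.

### New results

Lines and conics on a del Pezzo surface are taken in the anticanonical embedding. On a smooth cubic surface, $C_x$ denotes the tangent plane section at $x$. Call $x$ *favourable* if $C_x$ is geometrically integral and has at $x$ either a cusp, or a node whose tangents are defined over $k_v$ but not over $k$.

**Theorem 1.** *Let $X$ be a smooth del Pezzo surface of degree $d\ge3$ over $k$, let $x\in X(k)$, and let $L$ be nef. Assume one of the following.*

1. *$d\ge4$.*
2. *$d=3$ and $x$ lies on one of the 27 geometric lines.*
3. *$d=3$ and $x$ is favourable.*
4. *$d=3$, and every birational $k$-morphism from $X$ onto a smooth surface of Picard rank one over $k$ contracts at least one $k$-line.*

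*Then there is a $k$-rational curve of best approximation, and $\alpha_x(L)$ is the least of the following numbers:*

* *$\mu_x(L)$;*
* *$L\cdot C$, for the lines and smooth conics $C\ni x$ defined over $k$;*
* *$\frac12L\cdot C_x$, if $d=3$ and $x$ is favourable.*

*If $d\ge4$, then infinitely many $k$-rational curves have $\alpha_{x,C}(L)=\mu_x(L)$, and*
$$\alpha_x^{\rm ess}(L)=\mu_x(L).$$

Split cubic surfaces satisfy (4), so this includes the case treated in [MR2]. No hypothesis on the Galois action is made in (1)–(3).

The next theorem shows that the conjecture cannot be extended to all normal cubic surfaces.

**Theorem 2.** *Let $D\in k^*$ not be a cube times a root of unity of $k$; for example, take $k=\mathbb Q$ and $D=2$. On the normal cubic surface*
$$S:\quad a^3+Db^3+D^2c^3-3Dabc=w^3,$$
*consider the smooth point $x=(a:b:c:w)=(1:0:0:1)$ and $L=\mathcal O(1)$. For every place $v$,*
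$$\alpha_x(L)=2,\qquad\text{but}\qquad \alpha_{x,C}(L)>2\ \text{ for every curve } C\subset S \text{ through } x.$$

**Theorem 3.** *For every $k$ and $v$ there exist the following smooth projective varieties $X$, with points $x\in X(k)$.*

*(a) A Fano threefold with $\alpha_x(-K_X)=2<\alpha_{x,C}(-K_X)$ for every curve $C\ni x$.*

*(b) For each $n\ge2$, a split rational variety of Picard rank 2, with an ample $L$ such that*
$$\alpha_x(L)\le\frac{2n}{n+1},\qquad \min_C\alpha_{x,C}(L)=n.$$

*(c) A rational threefold with an ample $L$ such that $\alpha_x(L)<\inf_C\alpha_{x,C}(L)$.*

*In each case $x$ lies on a $k$-rational curve with finite approximation constant.*

By (b), curves can miss the true constant by an arbitrarily large factor. All three theorems are unconditional.

We do not settle the conjecture for all smooth surfaces, nor for all smooth cubic surfaces. Theorem 3 also does not decide the weaker conjectures of [LMS, MMS] about Zariski dense sequences on smooth varieties.

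## 2. Quoted results

**(L) Liouville's inequality** [MR2, Theorem 3.3]. Let $L$ be nef, and suppose $\pi^*L-\gamma E$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor $\Delta$. Then
$$H_L(y)\operatorname{dist}(x,y)^\gamma\gg1$$
for rational points $y\ne x$ outside $\pi(\operatorname{Supp}\Delta)$. In particular, $H(y)\operatorname{dist}(x,y)\gg1$ for rational points $y\neq x$ of $\mathbb P^n$.

**(C) Curves** [MR1, Theorem 2.16]. If $C$ is $k$-rational and $L$ is nef, then
$$\alpha_{x,C}(L)=\min_q\frac{L\cdot C}{r_qm_q}.$$
Here $q$ runs over the closed points of the normalization above $x$ whose residue field embeds in $k_v$ over $k$. The integer $m_q$ is the multiplicity of a geometric branch at $q$. We have $r_q=1$ if $q$ is rational, and $r_q=2$ otherwise. An empty minimum is $\infty$.

If $C$ is not $k$-rational and $L\cdot C>0$, then $\alpha_{x,C}(L)=\infty$. Indeed, either $C(k)$ is finite, or $C$ has genus one and [S, p. 98] applies. Consequently, for semiample $L$ and every curve $C\ni x$,
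$$\alpha_{x,C}(L)\ge \frac{L\cdot C}{\operatorname{mult}_xC}.\tag{2.1}$$

**Del Pezzo surfaces.** A weak del Pezzo surface is a smooth projective surface with $-K$ nef and big. Its effective cone is rational polyhedral and its nef divisors are semiample. Its geometric curves of negative square are $(-1)$-curves and $(-2)$-curves. See [Do, Chapter 8] for these surfaces. A del Pezzo surface of degree at least 3 with a $k$-point is $k$-unirational (Segre, Manin, Kollár; see [Ma, §§29–30] and [K]).

**Hilbert irreducibility** [La, Chapter 9]. If $\varphi\in k(t_1,t_2)$ is not a square, then the points of $k^2$ at which its value is not a square are dense in $k_v^2$.

## 3. Proof of Theorem 1

Write $A=-K_X$ and $\mu=\mu_x(L)$. We use the same letters for divisor classes on $X$ and their pullbacks to $Y$.

Call a $k$-rational curve $C\ne E$ on $Y$ *tight* if its normalization has exactly one closed point above $E$, and this point is either rational, or quadratic with residue field embeddable in $k_v$. The multiplicity of a branch of $\pi(C)$ at $x$ is the intersection number of its strict transform with $E$. So (C) gives
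$$\alpha_{x,\pi(C)}(L)=\frac{L\cdot C}{E\cdot C}\qquad\text{for tight }C.\tag{3.1}$$
We use the same term on any surface birational to $Y$ by a map that is an isomorphism at the generic point of $E$.

We will find tight curves using an extremal ray of the nef cone of $Y$. Extremal contractions were brought to this problem in [MS, LMS]. The choice of a member of a pencil with two conjugate $k_v$-branches comes from [M2].

### 3.1. Two lemmas

**Lemma 4.** *Let $\varphi\in k(X)^*$ be a non-square in $\bar k(X)$. Suppose that $\varphi$ is regular at some point of $E(k)\subset Y(k)$, with value a nonzero square. Then the points $p\in X(k)$ for which $\varphi(p)$ is a square in $k_v$ but not in $k$ are Zariski dense.*

*Proof.* After blowing up $d-3$ general rational points, we may assume that $X$ is a cubic surface. For a point $q$ of $X$, let $\iota_q$ be the birational involution sending $y$ to the third point of $X$ on the line $qy$. If this line meets $X$ in three distinct points, then $\iota_q$ is a local isomorphism at $y$, and $\iota_q(y)=\iota_y(q)$. For fixed $y$, this holds for general $q$.

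By unirationality there is a finite étale map $u:V\to U$ between dense open subsets of $\mathbb A^2$ and $X$. Since $\operatorname{Pic}X_{\bar k}$ is torsion free, $\varphi$ has odd order along some geometric prime divisor. Fix a geometric point $b$ on that divisor.

The rational points $q=\iota_x(u(t))$, with $t\in V(k)$, are Zariski dense. Choose one such that $\iota_q$ is a local isomorphism at $x$ and at $b$, and such that $\iota_b(q)\in U$. Then $\psi=\iota_q\circ u$ is étale at a $k$-point above $x$, and at a geometric point above $b$.

The second property shows that $\varphi\circ\psi$ has odd order along a divisor, so it is not a square. The first shows that $\psi$ maps an open subset of $k_v^2$ homeomorphically onto a neighbourhood of $x$. By the hypothesis on $E(k)$, the function $\varphi\circ\psi$ therefore takes values in $k_v^{*2}$ on a nonempty open subset of $k_v^2$. Hilbert irreducibility in that open set finishes the proof. ∎

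**Lemma 5.** *Let $W$ be a smooth projective surface, birational to $Y$ by a map that is an isomorphism at the generic point of $E$. Let $t:W\to\mathbb P^1$ have geometrically integral generic fibre of genus zero, and degree 2 on $E$. Then infinitely many fibres are tight.*

*Proof.* Write $k(E)=k(t,\sqrt{\delta(t)})$. The function $\delta(t)$ restricts to a nonzero square on $E$. It is not a square in $\bar k(W)$, because $\bar k(t)$ is algebraically closed in $\bar k(W)$.

By Lemma 4, infinitely many smooth fibres contain a rational point and have $\delta(t)\in k_v^{*2}\setminus k^{*2}$. All but finitely many of these are tight. ∎

### 3.2. Reduction to finding one curve

Since $A$ is very ample, $-K_Y=A-E$ is base point free, and $Y$ is a weak del Pezzo surface of degree $d-1$. Its $(-2)$-curves are the strict transforms of the geometric lines through $x$. They are pairwise disjoint, and each has intersection number 1 with $E$.

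The effective cone of $Y$ is rational polyhedral. Hence $\mu$ is rational, and $L-\mu E$ is represented by an effective $\mathbb Q$-divisor $\Delta$ over $k$.

**Proposition 6.** *Under the hypotheses of Theorem 1, some $k$-rational curve satisfies $\alpha_{x,C}(L)\le\mu$. If $d\ge4$, infinitely many do.*

*Deduction of Theorem 1.* By (L), a sequence with constant less than $\mu$ eventually lies on the finitely many curves in $\pi(\operatorname{Supp}\Delta)$. With Proposition 6, this shows that $\alpha_x(L)\le\mu$ and that $\alpha_x(L)$ is attained on a curve.

Suppose $\alpha_{x,C}(L)<\mu$. Then $C(k)$ is infinite, so $C$ is geometrically integral. By (2.1), its strict transform $\tilde C$ satisfies $\Delta\cdot\tilde C<0$, and hence $\tilde C^2<0$.

If $\tilde C$ is a $(-2)$-curve, then $C$ is a line. If it is a $(-1)$-curve, put $m=E\cdot\tilde C$. Then $A\cdot C=m+1$ and $C^2=m^2-1$, so the Hodge index theorem gives
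$$m+1\ge d(m-1).$$
Either $m=1$ and $C$ is a smooth conic, or $m=2$, $d=3$ and $C=C_x$.

By (C), lines and smooth conics through $x$ have constant $L\cdot C$. An integral $C_x$ has constant $\frac12L\cdot C_x$ if $x$ is favourable, and at least $L\cdot C_x$ otherwise. Moreover
$$L\cdot C_x-\mu=\Delta\cdot(-K_Y)\ge0.$$
This proves the formula for $\alpha_x(L)$, and that a $k$-rational curve attains it.

Let $d\ge4$. By (L), all but finitely many of the curves in Proposition 6 have constant exactly $\mu$. Enumerate all curves on $X$. Using the curves of constant $\mu$, choose a rational point $y_i$ outside the first $i$ curves, with
$$0<\operatorname{dist}(x,y_i)<1/i,\qquad \operatorname{dist}(x,y_i)^{\mu+1/i}H_L(y_i)\le1.$$
This sequence is Zariski dense, so $\alpha_x^{\rm ess}(L)\le\mu$. The reverse inequality is (L). ∎

We now prove Proposition 6. By duality, some extremal ray of the nef cone in $\operatorname{Pic}(Y)_{\mathbb R}$ has an integral generator $R$ with
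$$\Delta\cdot R=0,\qquad E\cdot R>0.$$
Thus $L\cdot R=\mu\,E\cdot R$. Put
$$M=-K_Y-E=A-2E.$$
A double point imposes at most three conditions on $|A|$, so $h^0(M)\ge d-2\geq 1$. In particular $M\cdot R\ge0$.

### 3.3. The case $R^2=0$

Here $R$ is proportional to the fibre class $F$ of a morphism from $Y$ to a curve, with geometrically connected fibres. The base is dominated by $E$, so it is $\mathbb P^1_k$. The Hodge index theorem and adjunction give $-K_Y\cdot F=2$, and the general fibre has genus zero. Hence
$$E\cdot F=2-M\cdot F\in\{1,2\}.$$

If $E\cdot F=1$, every smooth fibre over a rational point is tight. If $E\cdot F=2$, Lemma 5 gives infinitely many tight fibres. By (3.1), they have constant $\mu$.

From now on $R^2>0$. Let $\mathcal N$ be the finite set of geometric curves orthogonal to $R$. Their intersection matrix is negative definite, $\Delta$ is supported on them, and $E\notin\mathcal N$. Since $R$ is extremal, $R^\perp$ cuts out a facet of the effective cone. So the sums over the Galois orbits in $\mathcal N$ span $R^\perp$.

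### 3.4. The case $R^2>0$ and $M\cdot R>0$

The semiample class $R$ contracts $\mathcal N$, giving a normal surface $Z_0$. Let $Z\to Z_0$ be its minimal resolution, and let $g:Y\to Z$ be the induced morphism. Put $E'=g(E)$.

The surface $Z$ is weak del Pezzo, so the geometric exceptional curves $\Gamma_1,\dots,\Gamma_s$ of $Z\to Z_0$ are $(-2)$-curves. Since $Y$ has no curve of square less than $-2$, the map $g$ is an isomorphism over a neighbourhood of each $\Gamma_i$. Thus the $\Gamma_i$ are disjoint and $E'\cdot\Gamma_i=1$.

Every class in $\operatorname{Pic}(Z)_{\mathbb Q}$ orthogonal to all the $\Gamma_i$ pulls back to a class orthogonal to $\mathcal N$, hence to a multiple of $R$.

*It suffices to find infinitely many tight curves $C'\subset Z$ that avoid the $\Gamma_i$ and meet $E'$ only at points over which $g$ is an isomorphism.* Indeed, the strict transform $C$ of such a curve is tight, and
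$$L\cdot C\le L\cdot g^*C'=\mu\,E\cdot g^*C'=\mu\,E\cdot C.$$

We first classify the pairs $(Z,E')$. The classes $-K_Z$ and $E^*=E'+\frac12\sum\Gamma_i$ are orthogonal to the $\Gamma_i$, and they pull back to positive multiples of $R$. So does $-K_Z-E^*$, because $M\cdot R>0$. Therefore
$$2p_a(E')-2+\frac s2=(K_Z+E^*)\cdot E'<0.$$
It follows that $E'\cong\mathbb P^1_k$ and $s\le3$. Put $e=E'^2$. Then $(E^*)^2=e+s/2>0$ and $-K_Z\cdot E^*=e+2$. By proportionality,
$$K_Z^2=\frac{(e+2)^2}{e+s/2}.$$
This is an integer. For $s=0,1,2,3$ respectively, that forces $e\mid4$, $\ 2e+1\mid9$, $\ e+1\mid1$ and $2e+3\mid1$. There are thus eight possibilities for $(s,e,K_Z^2)$, which we treat in turn. Below, $q$ is a general point of $E'(k)$.

**Cases $(0,1,9)$ and $(0,4,9)$.** Here $Z=\mathbb P^2$, and $E'$ is a line or a conic. Take another line through $q$, or the tangent line at $q$, respectively.

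**Case $(0,2,8)$.** Here $-K_Z=2E'$, and $Z$ is a smooth quadric with plane section $E'$. Take the conic cut out by a general plane containing the tangent line to $E'$ at $q$.

**Cases $(1,0,8)$ and $(1,4,8)$.** Here $Z_{\bar k}=\mathbb F_2$. The class $-K_Z/2$ descends to $k$ because $Z(k)\neq\emptyset$, and it realizes $Z_0$ as a quadric cone. The image of $E'$ passes through the vertex and is a line or a twisted cubic, respectively.

Take a general plane through $q$, or the osculating plane at $q$, respectively. This plane meets the image of $E'$ only at $q$. It therefore misses the vertex and cuts out a tight smooth conic.

**Case $(1,1,6)$.** Here $-K_Z=2E'+\Gamma_1$. The system $|E'|$ presents $Z$ as the blow-up of $\mathbb P^2$ in three geometric points off the line $E'$. They are distinct, because $\Gamma_1$ is the only $(-2)$-curve and it is not contracted. The formula for $-K_Z$ shows that $\Gamma_1$ is the strict transform of a line through all three.

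Choose affine coordinates $(\xi,\eta)$ in which $E'$ is the line at infinity and the three points are given by $\eta=f(\xi)=0$, with $\deg f=3$. For general $\lambda\in k$, take the cubic
$$t\longmapsto\bigl(t+\lambda f(t),\,f(t)\bigr).$$
It meets the line $\eta=0$ transversally at the three points, so its strict transform avoids $\Gamma_1$. It has a single branch at infinity, at the point $(\lambda:1:0)$. So it is tight.

**Case $(2,0,4)$.** Blow up a general point $p\in Z(k)$. This gives a weak del Pezzo surface $W$ of degree 3. The exceptional curve $E_p$ is a line in the smooth locus of its anticanonical cubic model. The conics residual to this line give a fibration with fibre class
$$F=-K_Z-2E_p,\qquad F\cdot\Gamma_i=0,\qquad F\cdot E'=2.$$
Lemma 5 gives infinitely many tight fibres. The images in $Z$ of all but finitely many of them have the required properties.

**Case $(3,-1,2)$.** Here $d=3$ and $Z=Y$, and three geometric lines pass through $x$. After completing a square, $X$ has an equation
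$$w^2z=f(y_1,y_2,z),$$
where $x$ is the point $y_1=y_2=z=0$. The binary cubic $f_3=f(y_1,y_2,0)$ has distinct roots. We work in the chart $z=1$, where $w^2=f(y)$.

Let $p=(y^0,w^0)$ be a rational point with $w^0\ne0$. Let $Q_0+Q_1+Q_2$ be the second-order Taylor polynomial of $w$ at $p$, with $Q_i$ homogeneous of degree $i$ in $y-y^0$. We claim that, for a Zariski dense set of $p$, the form $Q_2$ is coprime to $f_3$, irreducible over $k$, and split over $k_v$.

Coprimality holds for general $p$. Otherwise the second derivative of $w$ in a fixed direction would vanish identically, and $X$ would be covered by lines.

Up to squares, the discriminant of $Q_2$ is the value at $p$ of
$$\varphi=-\frac{16f\det\operatorname{Hess}w}{y_2^2}
=-\frac{4f\det\operatorname{Hess}f-2(\nabla f)^{T}\operatorname{adj}(\operatorname{Hess}f)\nabla f}{f\,y_2^2}.$$
The affine coordinates $y_1,y_2$ have double poles along $E$, and $y_1/y_2$ is a coordinate on $E$. So $\varphi|_E$ is obtained by replacing $f$ with $f_3$. Euler's identity then gives
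$$\varphi|_E=-\det\operatorname{Hess}f_3(y)/y_2^2.$$
The Hessian of a binary cubic with distinct roots has distinct roots. Hence $\varphi$ is not a square in $\bar k(X)$.

For general $r\in k^2$, put $y=(\partial_2f_3(r),-\partial_1f_3(r))$. The quadratic form with matrix $\operatorname{Hess}f_3(y)$ vanishes at $r$, so minus its determinant is a square. The map $r\mapsto(y_1:y_2)$ is not constant. Thus $\varphi$ takes nonzero square values at infinitely many points of $E(k)$, and Lemma 4 proves the claim.

For such a $p$, consider the curve $w=Q_0+Q_1+Q_2$ on $X$. (This is the curve used in Manin's unirationality construction for surfaces of degree 2.) As polynomials in $y-y^0$,
$$(Q_0+Q_1+Q_2)^2-f=Q_2^2+B,\qquad B=2Q_1Q_2-f_3.$$
Evaluating all forms at $u=(u_1,u_2)$, we get the birational parametrization
$$(y-y^0z:z:w)=\bigl(-BQ_2\,u\ :\ Q_2^3\ :\ B^2-Q_1Q_2B+Q_0Q_2^3\bigr).$$
Since $B$ and $Q_2$ are coprime, the curve has degree 6. It passes through $x$ exactly at the two roots of $Q_2$, with smooth branches. So its strict transform $C$ is tight. Also
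$$C\cdot\textstyle\sum\Gamma_i=C\cdot(A-3E)=6-6=0,$$
so $C$ avoids the $\Gamma_i$. As $p\in C$, there are infinitely many such curves.

### 3.5. The case $R^2>0$ and $M\cdot R=0$

Every member of $|M|$ is supported on the negative definite set $\mathcal N$. So $h^0(M)=1$, which forces $d=3$. In particular, Proposition 6 is now proved for $d\ge4$.

The unique member of $|M|$ is $\pi^*C_x-2E$, and $M^2=-1$. Since $E\notin\mathcal N$, the point $x$ has multiplicity exactly 2 on $C_x$.

We have $M\cdot\Gamma\le0$ for every $\Gamma\in\mathcal N$. For a $(-2)$-curve, $M\cdot\Gamma=-1$. For a $(-1)$-curve, $M\cdot\Gamma\ge1$ would give $(M+\Gamma)^2\ge0$, contradicting negative definiteness. Hence $\Delta\cdot M\le0$, that is,
$$L\cdot C_x\le2\mu.\tag{3.2}$$

*Under hypothesis (2),* $C_x$ is reduced and geometrically reducible. It is not a union of three lines, because the line missing $x$ would belong to $\mathcal N$ and have intersection number 1 with $M$. So $C_x$ is the union of a line and a smooth conic. Both are defined over $k$ and pass through $x$. By (3.2), one of them has constant at most $\mu$.

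*Under hypothesis (3),* $C_x$ has constant $\frac12L\cdot C_x\le\mu$.

*Under hypothesis (4),* we may assume that $x$ is on no geometric line. Then $Y$ is a del Pezzo surface of degree 2, and $\mathcal N$ consists of disjoint $(-1)$-curves, one of which is $M$. The Geiser involution $\iota$ sends each $(-1)$-curve $G$ to the $(-1)$-curve of class $-K_Y-G$. In particular $\iota(M)=E$.

So $\iota(\mathcal N)\setminus\{E\}$ is a Galois-stable set of disjoint lines of $X$, whose contraction has Picard rank one. By (4), one of these lines, $\ell$, is defined over $k$. Then $\Gamma=\iota(\ell)\in\mathcal N$ is defined over $k$ and has $E\cdot\Gamma=1$, so it is tight. Finally $\Delta\cdot\Gamma\le0$, since the curves of $\mathcal N$ are disjoint. Thus $L\cdot\Gamma\le\mu$.

This proves Proposition 6 and Theorem 1. ∎

## 4. Proof of Theorem 2

The approximating sequences come from units, as in the classical simultaneous approximation of a basis of a number field. We use Dirichlet's $S$-unit theorem in the following form.

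**(U)** Let $K/k$ be a finite extension in which $v$ splits completely, with $k$-embeddings $\sigma_0,\dots,\sigma_n:K\to k_v$. Let $l_0,\dots,l_n$ be real numbers with sum zero. For each $T\ge1$ there is $\eta\in K^*$ such that

* $|\sigma_i\eta|_v\asymp T^{l_i}$ for all $i$;
* $\eta$ has absolute value $\asymp1$ at the archimedean places not above $v$;
* $\eta$ is a unit at the finite places not above $v$.

The implied constants do not depend on $T$. This holds because the logarithmic image of the $S$-units is a cocompact lattice in the hyperplane of coordinate sum zero.

### 4.1. The lower bound

Put $z=a-w$. In the chart $a=1$, the functions $b,c$ are local coordinates on $S$ at $x$, and
$$z=\frac{3Dbc-Db^3-D^2c^3}{1+w+w^2}.\tag{4.1}$$
The section $z=0$ is a nodal cubic $C_0$, with normalization
$$t\longmapsto(t^3+D:3t^2:3t:t^3+D).\tag{4.2}$$
The points above $x$ are $t=0$ and $t=\infty$. So (C) gives $\alpha_{x,C_0}(L)=3$. Since $z$ vanishes to order 2 at $x$, (L) shows that sequences outside $C_0$ have constant at least 2. Hence $\alpha_x(L)\ge2$.

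### 4.2. A sequence with constant 2

**Lemma 7.** *There is a cyclic cubic extension $K/k$ in which $v$ splits completely and from which $D$ is a norm.*

*Proof.* Let $\Sigma$ be the set of rational primes lying below $v$ or below a place at which $D$ is not a unit. Choose a prime $\ell\notin\Sigma$ that splits completely in
$$k\bigl(\zeta_3,\ D^{1/3},\ p^{1/3}:p\in\Sigma\bigr).$$
Then $\ell\equiv1\pmod 3$. Let $K_0$ be the cubic subfield of $\mathbb Q(\zeta_\ell)$, and put $K=kK_0$. Since $\ell$ ramifies in $K_0$ but not in $k$, the extension $K/k$ is cyclic cubic.

Each $p\in\Sigma$ is a cube modulo $\ell$, so it splits in $K_0$. Hence all places above $\Sigma$ split in $K$, as do all archimedean places. At places above $\ell$, the element $D$ is a cube. At all remaining places, $D$ is a unit and $K/k$ is unramified. So $D$ is everywhere a local norm, and the Hasse norm theorem applies. ∎

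Let $\sigma$ generate $\operatorname{Gal}(K/k)$, and fix a $k$-embedding $K\subset k_v$. For $\theta\in K$ of norm $D$, put
$$s=\operatorname{Tr}\theta,\qquad t=\operatorname{Tr}(\theta\cdot\sigma\theta),\qquad u=\operatorname{Tr}(\theta^2\cdot\sigma\theta),\qquad u'=\operatorname{Tr}\bigl(\theta\cdot(\sigma\theta)^2\bigr).$$
The standard identities for symmetric functions give
$$u+u'=st-3D,\qquad uu'=t^3+Ds^3-6Dst+9D^2.$$
Eliminating $u'$, we obtain
$$u^2+3Du+9D^2+t^3+Ds^3-(u+6D)st=0.$$
Now $(u+6D)^3-(u-3D)^3=27D(u^2+3Du+9D^2)$. Multiplying the previous equation by $27D$ therefore shows that
$$y_\theta=(u+6D:3t:3s:u-3D)\in S(k).$$
These coordinates have $a-w=9D\ne0$, so $y_\theta\neq x$.

Fix $\theta_0$ of norm $D$. Apply (U) to the embeddings $1,\sigma,\sigma^2$ with exponents $\frac23,-\frac13,-\frac13$, and put $\theta=\theta_0\,\eta/\sigma\eta$. Then $\theta$ has norm $D$, and
$$|\theta|_v\asymp T,\qquad|\sigma\theta|_v\asymp1,\qquad|\sigma^2\theta|_v\asymp T^{-1}.$$
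As $T\to\infty$, we get $|s|_v,|t|_v\ll T$ and $|u|_v\asymp T^2$. At all other places $s,t,u$ are bounded, and they are integral outside a fixed finite set of places. Therefore
$$H_L(y_\theta)\ll T^2,\qquad 0<\operatorname{dist}(x,y_\theta)\ll T^{-1}.$$
This proves $\alpha_x(L)=2$.

### 4.3. No curve has constant 2

Suppose $\alpha_{x,C}(L)=2$. Then $C$ is $k$-rational and $C\neq C_0$. Let $q$ attain the minimum in (C). Write $e$ for its degree and $m=m_q$, so that $\deg C=2r_qm$.

By (4.1), $z$ vanishes to order at least $2m$ at each of the $e$ geometric points of $q$. Since $r_q\le e$,
$$2em\le\deg C=2r_qm\le2em.$$
So equality holds throughout. This has three consequences.

* $e=r_q\in\{1,2\}$.
* $C$ meets $C_0$ only at $x$, and $q$ accounts for all the branches of $C$ at $x$.
* $\operatorname{ord}_qz=2m$, so (4.1) forces $\operatorname{ord}_qb=\operatorname{ord}_qc=m$.

Let $\tau_1,\dots,\tau_e$ be the values of $b/c$ at the geometric points of $q$. Their product $\nu$ lies in $k^*$, and the tangent cone of $C$ at $x$ is $\prod_j(b-\tau_jc)^m$.

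Over $\bar k$, the surface $S$ has equation $\ell_0\ell_1\ell_2=w^3$, for independent linear forms $\ell_i$ in $a,b,c$. Its homogeneous coordinate ring is
$$\bar k[u_0^3,u_1^3,u_2^3,u_0u_1u_2]=\bar k[u_0,u_1,u_2]^G,$$
where $G$ is the group of diagonal matrices of cube roots of unity with determinant 1. Take an equation of a plane curve lying over $C$, and multiply its $G$-translates. This gives a form $\Phi(a,b,c,w)$, of some degree $r$, whose zero set on $S$ is exactly $C$.

Write $\operatorname{div}\Phi=NC$, and put $n=emN$. Comparing degrees gives $3r=2n$. In the chart $a=1$,
$$\Phi=\lambda\prod_j(b-\tau_jc)^{mN}+(\text{terms of order}>n),\qquad\lambda\ne0.\tag{4.3}$$

Restrict $\Phi$ to $C_0$ using (4.2):
$$P(t)=\Phi(t^3+D,\,3t^2,\,3t,\,t^3+D).$$
Since $C\cap C_0=\{x\}$, the polynomial $P$ has no nonzero root. So it is a monomial, and we can compute it at either branch of the node.

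At $t=0$ we have $c/a\sim3t/D$ and $b/a=O(t^2)$. So (4.3) gives
$$P(t)=\pm\lambda\,\nu^{mN}3^nD^{r-n}\,t^n.$$
At $t=\infty$ we have $b/a\sim3/t$ and $c/a=O(t^{-2})$. So
$$P(t)=\lambda\,3^n\,t^{3r-n}.$$
Thus $\nu^{mN}=\pm D^{n-r}$. Cubing, and using $3(n-r)=emN$, we find
$$(\nu^3/D^e)^{mN}=\pm1.$$
So $D^e$ is a cube times a root of unity of $k$. Since $e$ is prime to 3, the same is true of $D$. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 3

### (a) A Fano threefold

Choose $D\in k^*$ with valuation 1 at some finite place $\mathfrak p$. Let $\Psi$ be the cubic form defining the surface $S$ of Theorem 2.

The polynomial $t^3-D$ is irreducible over $k_{\mathfrak p}$ and over each of its finitely many quadratic extensions. So the norm form $\Psi|_{w=0}$ has no nontrivial zero over these fields. By compactness, if a cubic form $G$ over $k$ is $\mathfrak p$-adically close enough to $w^3$, then
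$$\Gamma=\{\Psi=G=0\}$$
has no point over any of these fields. In particular, $\Gamma$ has no closed point of degree at most 2 over $k$. Such forms $G$ are Zariski dense, and $S$ has only three geometric singular points. By Bertini's theorem, we can therefore also take $\Gamma$ smooth and $G(x)\ne0$.

Let
$$X=\{\lambda_0\Psi=\lambda_1G\}\subset\mathbb P^3\times\mathbb P^1.$$
This is the blow-up of $\mathbb P^3$ along $\Gamma$, so it is smooth. Let $P$ and $F$ be the pullbacks of $\mathcal O(1)$ from the two factors. Then $-K_X=P+F$ is ample. The fibre $\lambda_1=0$ is $S$, and $-K_X|_S=\mathcal O(1)$. We regard $x\in S$ as a point of $X$. It lies on the $k$-rational curve $C_0$, which has constant 3.

A rational point $y$ near $x$ and outside $S$ differs from $x$ in both factors. Liouville's inequality in each factor gives
$$H_{P+F}(y)\operatorname{dist}(x,y)^2\gg1.\tag{5.1}$$
With Theorem 2, this shows that $\alpha_x(-K_X)=2$ and that no curve in $S$ attains this value.

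Let $C\not\subset S$ be a curve through $x$, of multiplicity $m$ there. Then $P\cdot C\ge m$ and $F\cdot C\ge m$. If $\alpha_{x,C}(-K_X)=2$, then (2.1) forces equality in both.

A space curve whose degree equals its multiplicity at a point is a line. So $C$ is the strict transform of a $k$-line, and $F\cdot C=1$. On that line the cubics $\Psi$ and $G$ then have a common quadratic factor over $k$. This gives a point of $\Gamma$ of degree at most 2, a contradiction. ∎

### (b) An arbitrarily large gap

We first construct a singular example.

**Lemma 8.** *For each $n\ge2$ there are an $n$-dimensional variety $V\subset\mathbb P^{N}$, with $N=\binom{n+1}2$, and a point $x\in V(k)$, such that*
$$\alpha_x(\mathcal O(1))\le\frac{2n}{n+1},\qquad\min_C\alpha_{x,C}(\mathcal O(1))=n.$$

*Proof.* Choose a field extension $K=k(\theta)$ of degree $n+1$ in which $v$ splits completely. One exists by weak approximation and Eisenstein's criterion. Let $\mathbb P^n$ be the projective space of lines in the $k$-vector space $K$. The embeddings $\sigma_i$ of $K$ give geometric coordinates $\xi_0,\dots,\xi_n$, which Galois permutes transitively. Let $P_0,\dots,P_n$ be the coordinate points.

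The quadrics $y_{ij}=\xi_i\xi_j$ (for $i\ne j$) and $\sum\xi_i^2$ span a Galois-stable linear system without base points. It defines a finite $k$-morphism $\psi$ onto a variety $V\subset\mathbb P^N$. Let $x$ be the rational point at which all the $y_{ij}$ vanish. Then $\psi^{-1}(x)=\{P_0,\dots,P_n\}$. Over the open set $V^\circ$ where no $y_{ij}$ vanishes, $\psi$ is an isomorphism, with inverse given by $\xi_i/\xi_j=y_{il}/y_{jl}$.

Apply (U) with exponents $n,-1,\dots,-1$. The rational points $y=\psi([\eta])$ satisfy
$$H(y)\ll T^{2n},\qquad \operatorname{dist}(x,y)\asymp T^{-(n+1)}.$$
This gives the bound on $\alpha_x$.

Now let $C\subset V$ be a $k$-rational curve through $x$. Consider the indices $i$ for which some $y_{ij}$ is not identically zero on $C$. They form a nonempty Galois-stable set, hence include every index. So $C$ meets $V^\circ$, and its normalization lifts to a $k$-morphism $\mathbb P^1\to\mathbb P^n$. If this morphism has degree $\delta$, then $\deg C=2\delta$.

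The $y_{ij}$ with $j\neq i$ give local coordinates at $P_i$. So a branch of multiplicity $m$ at $x$ lifts to a branch of multiplicity $m$ at some $P_i$. By conjugation, there is such a branch at every $P_i$. The hyperplane $\xi_0=0$ contains $P_1,\dots,P_n$ but not the lifted curve, so $\delta\ge nm$. By (C), $\alpha_{x,C}(\mathcal O(1))\ge n$.

Equality holds for the image of the rational normal curve $\xi_i=\prod_{j\ne i}(t-\sigma_j\theta)$. ∎

We now make $V$ a fibre of a smooth variety. Suppose $V$ is cut out by forms $f_1,\dots,f_r$ of the same degree, and let $W$ be the space of all forms of that degree. Put
$$X=\{(p,[g_1,\dots,g_r]):\ g_1(p)=\dots=g_r(p)=0\}\subset\mathbb P^N\times\mathbb P(W^r).$$
This is a projective bundle over $\mathbb P^N$. It is therefore smooth, rational and split, of Picard rank 2. Its reduced fibre over $[f_1,\dots,f_r]$ is $V$.

Take $L=\mathcal O(1,n)$, which restricts to $\mathcal O(1)$ on $V$. Outside this fibre, Liouville's inequality in the second factor gives $H_L(y)\operatorname{dist}(x,y)^n\gg1$. So every curve not contained in $V$ has constant at least $n$. Lemma 8 now proves (b). ∎

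### (c) A gap in dimension three

Take $n=2$ in Lemma 8. Then $V\subset\mathbb P^3$ is a twist of Steiner's quartic surface, with equation $\Psi=0$, say. Choose a quartic $G$ with $G(x)\ne0$. Let $X\to\mathbb P^3$ be a smooth projective resolution of the pencil $(\Psi:G)$ which is an isomorphism near $x$. Let $P$ and $F$ be the pullbacks of $\mathcal O(1)$ from $\mathbb P^3$ and $\mathbb P^1$.

Every curve through $x$ has $\alpha_{x,C}(P+F)\ge2$. For curves in the strict transform of $V$, this is Lemma 8, which also supplies a curve with finite constant. For the others, it follows as in (5.1).

Let $A$ be very ample on $X$, and put $L=j(P+F)+A$, which is ample for $j\ge1$. The rational map on $\mathbb P^3$ induced by $|A|$ is given by forms of some degree $c$ that do not all vanish at $x$. Hence $H_A\ll H_P^{\,c}$ near $x$. Along the sequence of Lemma 8, $H_F$ is bounded. For $j>2c$ we conclude that
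$$\alpha_x(L)\le\tfrac43(j+c)<2j\le\inf_C\alpha_{x,C}(L).$$
This completes the proof of Theorem 3. ∎
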